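\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newcommand{\G}{\mathcal G}
\newcommand{\ray}{\mathcal R}
\newcommand{\ii}{\mathrm i}
\newcommand{\const}{\mathrm{const}}
\newcommand{\sep}{\medskip\centerline{*}\medskip}

\title{Optimal Uniform Estimates for Ordinary Differential Equations
by Interpolation of Partial Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For second order linear equations with Gevrey coefficients on a ray,
Costin and Kruskal showed that sharp remainder inequalities match each
formal solution with exactly one true solution, even on a Stokes line.
We give a short, self-contained proof. Linear interpolation between the
partial sums at the least term yields a continuous approximate solution.
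Its defect is given by a one-line identity and is removed by one
contraction. The same lemmas prove the companion theorem for first order
polynomial equations, whose original statement needs two corrections.
\end{abstract}

\section{Introduction and Main Results}

This paper gives a simpler proof of the main theorem of Costin and
Kruskal \cite{CK1}. By that theorem, a complete formal solution of a
second order linear equation, exponentially small part included, singles
out one true solution on a ray. The coefficients need not be analytic,
or even continuous.

For a formal series $\tilde f=\sum_{j\ge0}f_jx^{-j}$ write
$S_k\tilde f=\sum_{j<k}f_jx^{-j}$. Our proof rests on the continuous
function
\begin{equation}\label{T}
T\tilde f(x)=S_n\tilde f(x)+(x-n)f_nx^{-n},
\qquad n=\lfloor x\rfloor,\quad x>0 .
\end{equation}
To see its use, take $z'+z=1/x$, with formal solution
$\tilde z=\sum_{j\ge1}(j-1)!\,x^{-j}$. The term $\tau=(n-1)!\,x^{-n}$ is
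of order $x^{-1/2}e^{-x}$. Substituting $S_n\tilde z$ in the equation
leaves the defect $-\tau$, while $T\tilde z$ leaves only
$\tau(x-n)^2/x$. Multiplied by the integrating factor $e^x$, the second
defect is integrable at infinity and the first is not. So one integration
produces a solution within $O(x^{-1/2}e^{-x})$ of $T\tilde z$. We shall
see that the general case works in the same way.

For coefficients analytic at infinity, remainders near the least term
were analysed by McLeod \cite{McL} and by Olde Daalhuis and Olver
\cite{OO}. Nonlinear analytic systems were treated by Borel summation in
\cite{CK2}. Those methods use analyticity, and \cite{CK1} has the only
earlier proof we know under the present hypotheses. There the equation is
solved on each unit interval with a fundamental matrix, the defect is
expanded term by term, and the pieces are joined through a recurrence for
the jumps. Here the identity (\ref{key}) and a product rule replace these
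steps. Sums of terms of the series, estimated in \cite{CK1} range by
range, are bounded by a single Gaussian comparison.

Several ideas are borrowed. From \cite{CK1} we keep the plan of passing
from the least term to all other orders, and the test of uniqueness at
two orders $x\pm\const\sqrt x$. Keeping a fraction of the least term goes
back to Stieltjes \cite{St} and to the converging factors of Airey and
Dingle \cite{Ai,Di}; we use it as an approximate solution of the
equation. The convolution bound (\ref{conv}) is standard
\cite{Be,Bo}, as is the factor $(l+1)^{-2}$ in the majorant used for the
nonlinear equation \cite{Lax}. The proofs quote nothing beyond Stirling's
formula and the basic existence theory of differential equations.

Section 2 states two facts about divergent series. Section 3 contains
all the proofs.

\medskip
On the ray $\ray=\{x:e^{-\ii\theta}x>x_0\}$, $x_0>0$, consider
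\begin{equation}\label{ode}
y''+a(x)y'+b(x)y=0 .
\end{equation}
Assume that each of $f=a,b$ is locally integrable and has a series
$\tilde f$ with
\begin{equation}\label{gev}
|f(x)-S_k\tilde f(x)|\le\const\,\kappa^k\,k!\,|x|^{-k}
\qquad(x\in\ray,\ k\ge0).
\end{equation}
Assume also that $\lambda^2+a_0\lambda+b_0$ has distinct roots
$\lambda_1,\lambda_2$, and that $\kappa|\Delta|<1$, where
$\Delta=\lambda_2-\lambda_1$. For $i=1,2$ and $i'=3-i$ put
\[
r_i=-\frac{a_1\lambda_i+b_1}{a_0+2\lambda_i},\qquad
E_i=x^{r_i}e^{\lambda_ix},\qquad \rho_i=\Re(r_{i'}-r_i).
\]
Lemma \ref{coef} will show that there are unique formal solutions
$E_i\tilde y_i$ with $\tilde y_i=\sum s_{i,k}x^{-k}$ and $s_{i,0}=1$, and
that for some constants $R_i$, possibly zero,
\begin{equation}\label{late}
s_{i,k}=\bigl(R_i+O(1/k)\bigr)
\frac{\Gamma(k+r_{i'}-r_i)}{(\lambda_i-\lambda_{i'})^k}.
\end{equation}
Define
\[
\phi(s)=e^{-s^2/2}\int_0^se^{t^2/2}\,dt,\qquad
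a_*=\max_{s\ge0}\phi(s)=0.76515\ldots
\]
Let $A_i=a_*|R_i|$ if $e^{\ii\theta}(\lambda_i-\lambda_{i'})$ is real and
positive, and $A_i=0$ otherwise. To avoid poles we write
$\Gamma_t=\Gamma(\max(t,1))$.

\begin{Th}\label{T1}
Let $B$ be sufficiently large. For all $C_1,C_2\in\mathbb C$, exactly one
solution $y$ of (\ref{ode}) satisfies
\begin{equation}\label{main}
\Bigl|y-\sum_{i=1}^2C_iE_i\,S_{k_i}\tilde y_i\Bigr|\le
\sum_{i=1}^2|C_iE_i|\,\bigl(A_i\sqrt{k_i}+B\bigr)
\frac{\Gamma_{k_i+\rho_i}}{|\Delta x|^{k_i}}
\end{equation}
for all $x\in\ray$ and all $k_1,k_2\ge0$. The map $(C_1,C_2)\mapsto y$ is
a linear bijection onto the space of solutions.
\end{Th}

\noindent{\em Comments.}

1.) This is Theorem 1.1 of \cite{CK1}. We have restored the factors
$|x|^{-k_i}$, which are missing from the displayed inequality there but
are used in its proof. We write $\le$ to cover $C_1=C_2=0$.

2.) The constants $A_i$ are sharp. Suppose $C_1A_1\ne0$. With a smaller
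$A_1$ no function satisfies (\ref{main}), and with a larger one
infinitely many solutions do. This is checked at the end of Section 3.

\sep

Next consider, on the same ray,
\begin{equation}\label{nl}
y'=\sum_{p=0}^PF_p(x)y^p ,
\end{equation}
where the $F_p$ are continuous and satisfy (\ref{gev}) with series
$\sum_kf_{p,k}x^{-k}$. Assume $f_{0,0}=0$, and that $\alpha=-f_{1,0}$
satisfies $\kappa|\alpha|<1$ and $\Re(e^{\ii\theta}\alpha)>0$. Put
\[
r=f_{1,1}+2f_{2,0}f_{0,1}/\alpha,\qquad \rho=\Re r,\qquad
E=x^re^{-\alpha x}.
\]
We shall show that there is a unique formal solution
$\tilde y=\sum_{k\ge1}s_kx^{-k}$, and that
$s_k=\alpha^{-k}\Gamma(k+r)(R+O(1/k))$. Let $A=a_*|R|$ if
$e^{\ii\theta}\alpha$ is real and positive, and $A=0$ otherwise.

\begin{Th}\label{T2}
For each $C\in\mathbb C$, exactly one solution $y$ of (\ref{nl}) near
infinity on $\ray$ satisfies, for some $B$,
\begin{equation}\label{main2}
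|y-S_k\tilde y-CE|\le(A\sqrt k+B)\frac{\Gamma_{k+\rho}}{|\alpha x|^k}
+B\Bigl|\frac{CE}{x}\Bigr|\qquad(k\ge0).
\end{equation}
The inequality holds on any subray where this solution is bounded, with
$B$ depending on $C$ and the subray. Its last term can be dropped if
$e^{\ii\theta}\alpha>0$. Every solution tending to zero corresponds to
exactly one $C$.
\end{Th}

Theorem 1.2 of \cite{CK1} is stated on a fixed ray and without the last
term. Two examples in Section 3 show that both changes are necessary.

\section{Estimates for factorially divergent series}

From now on $x>0$, $n=\lfloor x\rfloor$, $|\alpha|=1$, $r\in\mathbb C$,
$\rho=\Re r$, and
\[
u_k=\Gamma_{k+\rho}\,x^{-k},\qquad \mu=x^{\rho-1/2}e^{-x},\qquad
E=x^re^{-\alpha x}.
\]
Implied constants never depend on $x$ or on the order of truncation, and
$\asymp$ means that a ratio lies between two positive constants. For
fixed real $\sigma$, Stirling's formula gives
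\begin{equation}\label{stir}
\Gamma_{k+\sigma}\asymp k!\,(k+1)^{\sigma-1},\qquad
\Gamma_{j+\sigma}\,x^{-j}\asymp x^{\sigma-1/2}e^{-x}
\ \text{ if } j=x+O(1).
\end{equation}
In particular $u_n\asymp\mu=o(|E|)$ as $x\to\infty$.

Let $\G_\sigma$ consist of the functions $f$, defined on some half-line
$x\ge x_1$, that have a series $\tilde f$ with
\[
f-S_k\tilde f=O(\Gamma_{k+\sigma}\,x^{-k})\qquad(x\ge x_1,\ k\ge0).
\]
Multiplying by $x^k$ and letting $x\to\infty$ gives
$f_k=O(\Gamma_{k+\sigma})$. The classes increase with $\sigma$. If
$f\in\G_\sigma$, then $f/x\in\G_{\sigma-1}$, and $xf\in\G_{\sigma+1}$
provided $f_0=0$. A function satisfying (\ref{gev}) with $\kappa<1$ lies
in every $\G_\sigma$.

\begin{Le}\label{alg}
If $f,g\in\G_\sigma$, then $fg\in\G_\sigma$, with series
$\tilde f\tilde g$. Moreover
\begin{equation}\label{conv}
\sum_{j=0}^k\Gamma_{j+\sigma}\Gamma_{k-j+\sigma}=O(\Gamma_{k+\sigma}).
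\end{equation}
\end{Le}

The next result reduces the infinitely many inequalities of the theorems
to a comparison with the one function $T\tilde f$.

\begin{Pro}\label{ser}
Suppose that
\begin{equation}\label{growth}
f_j=\alpha^{-j}\,\Gamma(j+r)\bigl(R+O(1/j)\bigr)\qquad(j\to\infty).
\end{equation}
Let $A=a_*|R|$ if $\alpha=1$, and $A=0$ otherwise.

i) Let $f$ be bounded on bounded subsets of $(x_0,\infty)$, with
$f=T\tilde f+O(\mu)$ as $x\to\infty$. Then for some $B$,
\begin{equation}\label{unif}
|f-S_k\tilde f|\le(A\sqrt k+B)\,u_k\qquad(x>x_0,\ k\ge0).
\end{equation}
In particular $T\tilde f\in\G_{\rho+1/2}$.

ii) Suppose $f$ satisfies (\ref{unif}) for some $B$, even with an extra
term $o(|E|)$ on the right that does not depend on $k$. Then
$f=T\tilde f+o(|E|)$.
\end{Pro}

\section{Proofs and further results}

\begin{proof}[Proof of Lemma \ref{alg}]
For $j\le k/2$ we have $\binom kj\ge2^j$. By (\ref{stir}), the $j$-th
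term of (\ref{conv}) is therefore
$O\bigl((j+1)^{\sigma-1}2^{-j}\,\Gamma_{k+\sigma}\bigr)$. Summation and
symmetry give (\ref{conv}). Now apply it to the identity
\[
fg-S_k(\tilde f\tilde g)=(f-S_k\tilde f)\,g
+\sum_{j<k}f_jx^{-j}\,(g-S_{k-j}\tilde g).\qedhere
\]
\end{proof}

The constant $a_*$ comes from the following estimate.

\begin{Le}\label{sum}
Fix a real $\sigma$ and put $v_j=\Gamma(j+\sigma)x^{-j}$. Let $J$ be the
set of integers between $k$ and $n$, ends included. For all large $x$ and
all large $k$,
\[
\sum_{j\in J}v_j\le\bigl(a_*\sqrt k+O(1)\bigr)v_k,\qquad
\max_{j\in J}v_j+\sum_{j,\,j+1\in J}|v_{j+1}-v_j|=O(v_k).
\]
\end{Le}

\begin{proof}
Since $v_{j+1}/v_j=(j+\sigma)/x$, the sequence decreases up to
$m=\lceil x-\sigma\rceil$ and increases afterwards. The boundedly many
terms between $m$ and $n$ are comparable to $v_m\le v_k$, so we may
replace $n$ by $m$. The second estimate then follows from monotonicity.

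Put $\nu=x-\sigma+\frac12$ and $Q(t)=\frac12(t-\nu)^2$, so that
$|m-\nu|\le\frac12$. By the mean value theorem,
\begin{equation}\label{mvt}
\log\frac{v_{j+1}}{v_j}=\frac{j+\sigma-x}{\xi_j}
=\frac{Q(j+1)-Q(j)}{\xi_j}
\end{equation}
with $\xi_j$ between $x$ and $j+\sigma$. Within $J$ these increments have
one sign, and $\xi_j\le M:=\max(x,k+\sigma)$. Hence
$v_j/v_k\le e^{(Q(j)-Q(k))/M}\le1$ on $J$. As $Q$ is monotone between
$\nu$ and $k$,
\[
\sum_{j\in J}\frac{v_j}{v_k}\le
2+\Bigl|\int_\nu^ke^{(Q(t)-Q(k))/M}dt\Bigr|
=2+\sqrt M\,\phi(s),\qquad s=\frac{|k-\nu|}{\sqrt M}.
\]
From $k-O(1)\le M\le k+|k-\nu|+O(1)$ we get $\sqrt M\le\sqrt k+s+O(1)$.
Finally $\phi(s)\le a_*$, and
$s\phi(s)\le s\int_0^se^{-s(s-t)/2}dt\le2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ser}]
Write $f_jx^{-j}=\alpha^{-j}c_ju_j$. Then
$c_j=j^{\ii\Im r}(R+O(1/j))$, so
\[
|c_j|=|R|+O(1/j),\qquad c_{j+1}-c_j=O(1/j).
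\]

i) It is enough to treat large $k$ and large $x$. Indeed, (\ref{unif})
for $k$ implies it for $k-1$ with a larger $B$. And for bounded $x$ the
$u_k$ are bounded below and eventually grow geometrically, so $f$ and
$S_k\tilde f$ are both $O(u_k)$.

Lemma \ref{sum} with $\sigma=\rho$ gives $\mu\asymp u_n=O(u_k)$, whence
\[
f-S_k\tilde f=\pm\sum_{j\in J}\alpha^{-j}c_ju_j+O(u_k).
\]
With $\sigma=\rho-1$ it gives $\sum_Ju_j/j=O(u_k)$. If $\alpha=1$, the
modulus of the displayed sum is thus at most
$|R|\sum_Ju_j+O(u_k)\le(A\sqrt k+O(1))u_k$. If $\alpha\ne1$, the partial
sums of $\alpha^{-j}$ are bounded. Summation by parts then bounds the sum
by a constant times
\[
u_k+\sum_{j,\,j+1\in J}\bigl(|u_{j+1}-u_j|+u_j/j\bigr)=O(u_k).
\]

ii) If $A=0$, take $k=n$. Otherwise $\alpha=1$ and $R\ne0$. Let $s_*>0$
maximize $\phi$, and put $k_\pm=\lfloor x\pm s_*\sqrt x\rfloor$ and
$S_\pm=S_{k_\pm}\tilde f$. Uniformly for $k_-\le j\le k_+$ we have
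$c_j=c_n+o(1)$. Also $\xi_j=x+O(\sqrt x)$ in (\ref{mvt}), so
$u_j=u_n\exp\bigl((j-x)^2/(2x)+o(1)\bigr)$. Set
$L=\sqrt x\,u_ne^{s_*^2/2}\asymp|E|$. Then $\sqrt{k_\pm}\,u_{k_\pm}\sim L$,
and the hypothesis gives $|f-S_\pm|\le(A+o(1))L$. On the other hand,
$S_+-S_-$ is a Riemann sum:
\[
|S_+-S_-|\sim|R|\,u_n\sqrt x\int_{-s_*}^{s_*}e^{t^2/2}dt=2AL .
\]
By the parallelogram law,
\begin{equation}\label{par}
\Bigl|f-\frac{S_++S_-}2\Bigr|^2
=\frac{|f-S_+|^2+|f-S_-|^2}2-\frac{|S_+-S_-|^2}4=o(L^2).
\end{equation}
By i), the same holds with $T\tilde f$ in place of $f$. Hence
$f-T\tilde f=o(L)$.
\end{proof}

\sep

\noindent{\em Proof of Theorem \ref{T1}.}
Divide the unknown by $E_1$. With $\Lambda=\lambda_1+r_1/x$ and
$r=r_2-r_1$, the coefficients of (\ref{ode}) become
\[
a+2\Lambda=\lambda_1-\lambda_2-r/x+O(x^{-2}),\qquad
b+a\Lambda+\Lambda^2+\Lambda'=O(x^{-2}).
\]
Next replace $x$ by $e^{\ii\theta}x/|\Delta|$, and put
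$\alpha=e^{\ii\theta}(\lambda_1-\lambda_2)/|\Delta|$. Since
$\kappa|\Delta|<1$, the new coefficients lie in every $\G_\sigma$. The
equation now reads
\begin{equation}\label{sys}
y'=z,\qquad Dz=N(y,z):=-x^{-2}(pz+qy),\qquad
D=\frac d{dx}+\alpha-\frac rx,
\end{equation}
with $p,q\in\G_\rho$. In these variables $E_1$ becomes $1$ and $E_2$ a
constant multiple of $E$. For $i=1$, (\ref{late}) becomes (\ref{growth})
with $R=R_1$, and $\Gamma_{k+\rho_1}|\Delta x|^{-k}$ becomes $u_k$.

\begin{Le}\label{coef}
System (\ref{sys}) has a unique formal solution
$\tilde y=\sum s_jx^{-j}$, $\tilde z=\tilde y'$ with $s_0=1$. Both series
have coefficients of the form (\ref{growth}).
\end{Le}

\begin{proof}
We have $z_0=z_1=0$ and $z_{j+1}=-js_j$. Comparing coefficients gives
\begin{equation}\label{rec}
\alpha z_{j+1}=(j+r)z_j+N_{j+1},
\end{equation}
where $N_{j+1}=-\sum_{l<j}(p_{j-1-l}z_l+q_{j-1-l}s_l)$. This determines
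the series. For $j\ge j_0$, with $j_0$ large, put
$d_j=\alpha^jz_j/\Gamma(j+r)$. Then
\begin{equation}\label{dj}
d_{j+1}-d_j=\alpha^jN_{j+1}/\Gamma(j+1+r).
\end{equation}
Let $M_j=1+\max_{j_0\le l\le j}|d_l|$. For $l<j$, both $z_l$ and $s_l$
are $O(M_j\Gamma_{l+\rho})$. So $N_{j+1}=O(M_j\Gamma_{j-1+\rho})$ by
(\ref{conv}), and $d_{j+1}-d_j=O(M_j/j^2)$. Thus
$M_{j+1}\le(1+\const/j^2)M_j$, the $M_j$ are bounded, and
$d_j=d_\infty+O(1/j)$. This is (\ref{growth}) for $\tilde z$. Since
$s_j=-z_{j+1}/j$, it also holds for $\tilde y$, with
$R=-d_\infty/\alpha$.
\end{proof}

For large $x_1$ define
\[
\|h\|=\sup_{x\ge x_1}\frac{|h(x)|}{\mu(x)},\qquad
Ih(x)=-E(x)\int_x^\infty\frac{h(t)}{E(t)}\,dt .
\]
Then $DIh=h$ almost everywhere, and
\begin{equation}\label{I}
\frac{|Ih(x)|}{\mu(x)}\le\sqrt x\int_x^\infty
e^{-(1-\Re\alpha)(t-x)}\,\frac{|h(t)|}{\mu(t)}\,\frac{dt}{\sqrt t}.
\end{equation}
Since $\Re\alpha\le1$, it follows that
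\begin{equation}\label{small}
\|I(x^{-2}h)\|\le\|h\|/x_1 .
\end{equation}
The next lemma is the central step.

\begin{Le}\label{defect}
Let $\tilde z$ have coefficients of the form (\ref{growth}), and let
$G\in\G_{\rho-3/2}$ be measurable, with series $D\tilde z$. Then
$H=D(T\tilde z)-G$ satisfies $IH=O(\mu)$.
\end{Le}

\begin{proof}
Put $\tau=z_nx^{-n}=O(\mu)$. On the interval $(n,n+1)$,
\[
DS_n\tilde z=S_{n+1}(D\tilde z)-\alpha\tau,\qquad
D\bigl[(x-n)\tau\bigr]=\tau+(x-n)\Bigl(\alpha-\frac{n+r}x\Bigr)\tau .
\]
Adding the two gives
\begin{equation}\label{key}
D(T\tilde z)-S_{n+1}(D\tilde z)
=\tau\Bigl[(1-\alpha)(n+1-x)+\frac{(x-n)(x-n-r)}x\Bigr].
\end{equation}
By (\ref{stir}), $G-S_{n+1}(D\tilde z)=O(x^{-3/2}\mu)$. Therefore
$H/\mu=O(|1-\alpha|+1/x)$. Insert this in (\ref{I}). The part $1/x$
contributes $O(1)$, because $\sqrt x\int_x^\infty t^{-3/2}dt=2$. The part
$|1-\alpha|$ is present only when $\Re\alpha<1$, and then it too
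contributes $O(1)$.
\end{proof}

\noindent{\em Existence.} Let $\Phi=T\tilde y$ and $\Psi=T\tilde z$. These
functions are locally Lipschitz, and differentiating (\ref{T}) gives
$\Phi'-\Psi=O(\mu)$. By Proposition \ref{ser} i) they lie in
$\G_{\rho+1/2}$. By Lemma \ref{alg}, $N(\Phi,\Psi)\in\G_{\rho-3/2}$, and
its series is $D\tilde z$. So Lemma \ref{defect} applies to
$H=D\Psi-N(\Phi,\Psi)$.

The pair $y=\Phi+\eta$, $z=\Psi+\zeta$ solves (\ref{sys}) if
\[
\eta=-\int_x^\infty(\zeta+\Psi-\Phi')\,dt,\qquad
\zeta=-IH-I\bigl(x^{-2}(p\zeta+q\eta)\bigr).
\]
Substitute the first equation in the second. We have
$\int_x^\infty\mu\le2\mu(x)$ for large $x$, and $p,q$ are bounded. By
(\ref{small}), the result is a fixed point equation for an affine map on
the continuous functions $\zeta$ with $\|\zeta\|<\infty$, with Lipschitz
constant $O(1/x_1)$. For large $x_1$ this map is a contraction, and we
obtain a solution
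\[
Y_1=T\tilde y+O(\mu).
\]
The equation is linear with bounded coefficients, so $Y_1$ extends to the
whole ray and is bounded on its bounded parts. Proposition \ref{ser} i)
now gives (\ref{main}) for $(C_1,C_2)=(1,0)$. Exchanging the indices
gives a solution $Y_2$ for $(0,1)$. By the triangle inequality,
$C_1Y_1+C_2Y_2$ satisfies (\ref{main}).

\medskip
\noindent{\em Uniqueness.} Number the roots so that $E_1/E_2$ does not
tend to zero. Then $1/E$ has no finite limit, because
$E(x+1)/E(x)\to e^{-\alpha}\ne1$. Since $Y_i=E_i(1+O(1/x))$, the ratio
$Y_1/Y_2$ has no finite limit either. Hence $Y_1,Y_2$ form a basis of
solutions, and no nonzero combination of them is $o(|E|)$.

Let a solution $y$ satisfy (\ref{main}), and take $k_2=1$. Then
$y-C_2Y_2$ satisfies (\ref{unif}) for the series $C_1\tilde y$, with an
extra term $O(|E|/x)$. By Proposition \ref{ser} ii),
\[
y-C_2Y_2=C_1T\tilde y+o(|E|)=C_1Y_1+o(|E|).
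\]
Therefore $y=C_1Y_1+C_2Y_2$. \qed

\sep

\noindent{\em Proof of Theorem \ref{T2}.}
Rescale so that $x>0$ and $|\alpha|=1$; then $\Re\alpha>0$. Put
$y=s_1/x+z$ with $s_1=f_{0,1}/\alpha$. The equation becomes
\[
Dz=N(z):=x^{-2}(g_0+g_1z)+\sum_{p\ge2}g_pz^p,
\]
with each $g_p$ in every $\G_\sigma$. In terms of $v=x^2z$,
\begin{equation}\label{Pi}
N(z)=x^{-2}g_0+x^{-4}\,\Pi(v),
\end{equation}
where $\Pi$ is a polynomial with coefficients in every $\G_\sigma$.

\medskip
\noindent{\em The formal solution.} Again $z_0=z_1=0$, and (\ref{rec})
determines the series. For the coefficients $v_l=z_{l+2}$ it reads
\[
\alpha v_0=g_{0,0},\qquad
\alpha v_{l+1}=(l+2+r)v_l+g_{0,l+1}+\Pi(\tilde v)_{l-1},
\]
with $\Pi(\tilde v)_{-1}=0$. We first obtain a crude bound. For $K\ge12$
let $W_l=K(K+1)\cdots(K+l-1)/(l+1)^2$, with $W_0=1$. Then
\[
\frac{W_{l+1}}{W_l}\ge\frac K4+l-2\ge1,\qquad
\sum_{j=0}^lW_jW_{l-j}\le\const\,W_l,\qquad
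W_l\ge\frac{l!}{(l+1)^2},
\]
and the constant is independent of $K$. Put $c=1+|v_0|$, and suppose that
$|v_j|\le cW_j$ for $j\le l$. The three inequalities give
$|g_{0,l+1}+\Pi(\tilde v)_{l-1}|\le c'W_l$, with $c'$ independent of $K$
and $l$. If $K/4\ge4+|r|+c'$, then $|v_{l+1}|\le cW_{l+1}$. By induction,
$z_j=O(\Gamma_{j+\sigma})$ for some $\sigma$, which we may take in
$\rho+\frac12\mathbb N$.

Any such bound gives $N_{j+1}=O(\Gamma_{j-1+\sigma})$, by (\ref{Pi}) and
(\ref{conv}). So $d_{j+1}-d_j=O(j^{\sigma-\rho-2})$ in (\ref{dj}). If
$\sigma\ge\rho+\frac12$, summation gives $d_j=O(j^{\sigma-\rho-1/2})$,
which lowers $\sigma$ by $\frac12$. After finitely many steps
$\sigma=\rho$, and then $d_j=R+O(1/j)$. This proves (\ref{growth}).

\medskip
\noindent{\em The solution for $C=0$.} The function $\Psi=T\tilde z$ lies
in $\G_{\rho+1/2}$ and is $O(x^{-2})$. By (\ref{Pi}) and Lemma \ref{alg},
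$N(\Psi)\in\G_{\rho-3/2}$. So Lemma \ref{defect} applies to
$H=D\Psi-N(\Psi)$. For $z=O(x^{-2})$ we have $\partial_zN=O(x^{-2})$. By
(\ref{small}), for large $x_1$ the map
\[
\zeta\mapsto-IH+I\bigl(N(\Psi+\zeta)-N(\Psi)\bigr)
\]
is a contraction of the ball $\|\zeta\|\le2\|IH\|$. Its fixed point gives
$Z=\Psi+\zeta$, and a solution $Y=s_1/x+Z=T\tilde y+O(\mu)$.

\medskip
\noindent{\em The other solutions.} Putting $y=Y+Ew$ gives
$w'=\bigl(N(Z+Ew)-N(Z)\bigr)/E$. The right side vanishes at $w=0$ and has
Lipschitz constant $O(x^{-2})$ on bounded sets of $w$. Integration from
infinity therefore gives, for each $C$, exactly one solution with
$w\to C$, namely
\[
y_C=Y+CE\,\bigl(1+O(1/x)\bigr).
\]
By Proposition \ref{ser} i), $y_C$ satisfies (\ref{main2}) for large $x$,
and hence, with a larger $B$, on any subray where it is bounded. If
$\alpha=1$, the last term can be dropped, since $E/x=O(\mu)=O(u_k)$.

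Conversely, if a solution $y$ satisfies (\ref{main2}), then Proposition
\ref{ser} ii) gives $y-CE=Y+o(|E|)$. So $w\to C$ and $y=y_C$. Finally,
let $y$ be any solution tending to zero. Then $\delta=y-Y$ satisfies
$\delta'=(-\alpha+o(1))\delta$, so it decays exponentially. Consequently
$w'=O(x^{-2})w$, and $w$ has a finite limit $C$. \qed

\sep

\noindent{\em Sharpness and examples.}

i) Let $C_1A_1\ne0$ in Theorem \ref{T1}, so that $\alpha=1$. If
(\ref{main}) held with a smaller $A_1$, then taking $k_2=1$ would make
the middle expression in (\ref{par}) negative for large $x$, which is
impossible. On the other hand, Lemma \ref{sum} with $\sigma=\rho+\frac12$
gives $Y_2=O\bigl((\sqrt k+1)u_k\bigr)$ uniformly in $x$ and $k$. So with
a larger $A_1$ and large $B$, the solution $y+cY_2$ satisfies
(\ref{main}) for every sufficiently small $c$.

ii) Take $y'=(-\alpha+x^{-2})y$ on $x>1$, with $|\alpha|=1$ and
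$0<\Re\alpha<1$. Here $\tilde y=0$, $r=0$, and the solutions are
$ce^{-\alpha x-1/x}$. For $C\ne0$ none of them equals
$Ce^{-\alpha x}+O(e^{-x})$. Thus (\ref{main2}) without its last term
fails at $k=n$.

iii) For $y'=-y+y^2$ we have $y_C=C/(e^x+C)$, which has a pole at
$x=\log(-C)$ when $C<-1$. Thus no single ray serves for all $C$ in
Theorem \ref{T2}.

\begin{thebibliography}{99}

\bibitem{Ai} J. R. Airey, The ``converging factor'' in asymptotic series
and the calculation of Bessel, Laguerre and other functions,
{\em Phil. Mag.} {\bf 24} (1937), 521--552.

\bibitem{Be} E. A. Bender, An asymptotic expansion for the coefficients
of some formal power series, {\em J. London Math. Soc.} (2) {\bf 9}
(1975), 451--458.

\bibitem{Bo} M. Borinsky, Generating asymptotics for factorially
divergent sequences, {\em Electron. J. Combin.} {\bf 25} (2018);
arXiv:1603.01236.

\bibitem{CK1} O. Costin and M. D. Kruskal, Optimal uniform estimates and
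rigorous asymptotics beyond all orders for a class of ordinary
differential equations, {\em Proc. R. Soc. Lond. A} {\bf 452} (1996),
1057--1085; arXiv:math/0608412.

\bibitem{CK2} O. Costin and M. D. Kruskal, On optimal truncation of
divergent series solutions of nonlinear differential systems; Berry
smoothing, {\em Proc. R. Soc. Lond. A} {\bf 455} (1999), 1931--1956;
arXiv:math/0608410.

\bibitem{Di} R. B. Dingle, {\em Asymptotic Expansions: Their Derivation
and Interpretation}, Academic Press, 1973.

\bibitem{Lax} P. D. Lax, Nonlinear hyperbolic equations,
{\em Comm. Pure Appl. Math.} {\bf 6} (1953), 231--258.

\bibitem{McL} J. B. McLeod, Smoothing of Stokes discontinuities,
{\em Proc. R. Soc. Lond. A} {\bf 437} (1992), 343--354.

\bibitem{OO} A. B. Olde Daalhuis and F. W. J. Olver, Exponentially
improved asymptotic solutions of ordinary differential equations. II.
Irregular singularities of rank one, {\em Proc. R. Soc. Lond. A}
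{\bf 445} (1994), 39--56.

\bibitem{St} T. J. Stieltjes, {\em Recherches sur quelques s\'eries
semi-convergentes}, thesis, Paris, 1886.

\end{thebibliography}
\end{document}
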